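\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gC}{g_{\mathrm{C}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

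\begin{document}
\title{Twistor lines near a hyperk\"ahler cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of two theorems of Bielawski and Foscolo. Their hyperk\"ahler deformations of a hyperk\"ahler cone are obtained by inverting one map on a space of Fourier series. Their theorem on the signatures of D'Amorim Santa-Cruz's metrics on adjoint orbits is reduced to calculations with two explicit quadratic polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The twistor construction \cite{HKLR} recovers a hyperk\"ahler metric from a family of rational curves in a complex manifold. Often the complex manifold is easy to write down, and the difficulty is to find the curves and to determine the signature of the metric.

Regular adjoint orbits are a case in point. Given a compact Lie group $G$, D'Amorim Santa-Cruz \cite{SC} attached a pseudo-hyperk\"ahler manifold $M(s)$ to each real section $s$ of $(\fg^\C\otimes\cO(2))/G^\C$. Its signature was studied by Bielawski and Foscolo \cite{BF}, who showed:

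\begin{mtheorem}\label{thm:A}
For every $s$, the metric is positive definite on some component of $M(s)$ and negative definite on another. If $G=\mathrm{SU}(3)$, then for an open dense set of $s$ it is indefinite on a third.
\end{mtheorem}

In \cite{BF} the definite components come from deforming Kronheimer's metric on the nilpotent cone \cite{Kr}, which is constructed with Nahm's equations. The indefinite ones require four lemmata: a criterion for a null vector, the irreducibility of a cubic hypersurface, an application of the real Nullstellensatz and a genericity argument. We need only two polynomials. At the first, given by a principal $\mathfrak{sl}(2)$--triple, the metric is diagonal with positive entries. The second is a nilpotent $3\times3$ matrix with four non-zero entries. It is not a twistor line, but all twistor lines near it are indefinite, and their parameters $s$ are dense near $0$. This also makes explicit the density statement, which \cite{BF} treats in one sentence.

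The general result of \cite{BF} concerns any hyperk\"ahler cone $X$ and the base $T_X$ of its universal Poisson deformation \cite{Na}.

\begin{mtheorem}\label{thm:B}
Let $X$ be a conic affine symplectic variety with a compatible hyperk\"ahler cone metric on $X_{reg}$. Each real section $s$ of the vector bundle $T_X(2)\to\PP^1$ determines a hyperk\"ahler manifold $(M_X(s)^+,g_s)$ asymptotic to this cone.
\end{mtheorem}

The precise statement, which includes a rate of decay, is Theorem \ref{thm:main}. As in \cite{BF}, scaling reduces the problem to perturbing the twistor lines of the cone. There the perturbation rests on the deformation theory of compact submanifolds, a long exact cohomology sequence and a criterion for the normal bundle proved by Serre duality. We observe instead that, to first order, the real structure exchanges the Fourier modes $k$ and $1-k$ along the equator of $\PP^1$. The inverse function theorem then gives the nearby real sections, a frame of their normal bundles and their analytic dependence on $s$, all at once.

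Besides classical facts about Lie algebras, we quote only the two results needed to state the theorems: that of \cite{Na}, which defines $T_X$, and that of \cite{HKLR}, which defines $g_s$.

\subsection*{Acknowledgments}
The twistor spaces, the scaling argument and the idea of testing the signature on Killing fields are taken from \cite{BF}, which builds on \cite{Hi,SC}. Lemma \ref{lem:real} is due to \cite{BF}, following \cite{DF}. Kotani \cite{Kot} noted that the lift in that lemma may need to be corrected, and corrected it order by order; we do so with a square root, and we adopt his normalisation of weights. The action of $\HH^\ast$ on a cone, and the use of $\mathfrak{sl}(2)$--triples as twistor lines of nilpotent orbits, appear in the work of Swann \cite{Sw1,Sw2}. Finding holomorphic discs from their boundary values is a classical method; see \cite{LM,HHT} for uses of it in twistor theory.

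\section{Twistor lines in deformations of hyperk\"ahler cones}

We first set up the objects in Theorem \ref{thm:B}. The proof itself is in \S\ref{sec:deform}.

\subsection{Cones and their Poisson deformations}

\begin{definition}\label{def:cone}
A \emph{conical hyperk\"ahler variety} is a normal affine symplectic variety $(X,\omega^c)$, of dimension $2n$, together with
\begin{enumerate}
\item a $\C^\ast$--action with positive weights on the coordinate ring and weight $2$ on $\omega^c$;
\item an antiholomorphic automorphism $j$ such that $j(t\cdot x)=\bar t\cdot j(x)$, $j^2(x)=(-1)\cdot x$ and $j^\ast\omega^c=\overline{\omega^c}$;
\item a hyperk\"ahler cone structure $(\gC,I,J,K)$ on $X_{reg}=\R_+\times\Sigma$, with radius $r$, such that $I$ is the given complex structure, $\omega^c=\gC(J\cdot,\cdot)+i\gC(K\cdot,\cdot)$, and the vector fields $q(r\partial_r)$, $q\in\HH$, generate an action of $\HH^\ast$ extending those of $\C^\ast$ and $j$.
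\end{enumerate}
\end{definition}

\begin{remark*}
In \cite{BF} the weight of $\omega^c$ is $1$ or $2$; in the first case we square the action. Their $j$ also comes from the quaternion $j$, and they use compatibility of the metric through the assertion that the twistor lines of the cone are real sections over $s=0$. That assertion is Lemma \ref{lem:cone} below, and we use the action of $\HH^\ast$ for nothing else.
\end{remark*}

A \emph{graded Poisson deformation} of $X$ is a flat $\C^\ast$--equivariant morphism $\fX\to T$ of positively graded affine schemes of finite type, with an $\cO(T)$--linear Poisson bracket of weight $-2$ and an identification of the central fibre with $X$.

\begin{theorem}[Namikawa \cite{Na}]
There is a graded Poisson deformation $\pi\colon\fX\to T_X$, with $T_X$ a vector space, such that any graded Poisson deformation $\fX'\to T'$ is isomorphic to its pull-back by a unique equivariant morphism $T'\to T_X$.
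\end{theorem}

Let $\fX_{reg}$ be the open set where $\pi$ is smooth. By flatness it contains $X_{reg}$. The bracket is non-degenerate on the fibres of $\fX_{reg}$: otherwise it would degenerate on an invariant hypersurface, whose closure contains the vertex, hence meets $X$ in codimension at most one, hence meets $X_{reg}$. We write $\omega^c$ also for the resulting fibrewise symplectic form.

\begin{lemma}\label{lem:real}
The map $j$ extends to an antiholomorphic automorphism $\sigma$ of $\fX\to T_X$ satisfying the identities in Definition \ref{def:cone}(2).
\end{lemma}

\begin{proof}
The conjugate family, with its central fibre identified with $X$ by $j$, is also universal. This gives an extension $\sigma$ with all the required properties, except that $u=(-1)\cdot\sigma^2$ may not be the identity. However, $u$ is the identity on $X$, and so on $T_X$ by uniqueness. Therefore $u^\ast-1$ is $\cO(T_X)$--linear with image in the ideal of $X$, and so it is nilpotent on each graded piece of $\cO(\fX)$. Thus $u^{-1/2}=\exp(-\frac12\log u)$ is an automorphism of the deformation. It commutes with $\sigma$, and we replace $\sigma$ by $\sigma u^{-1/2}$.
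\end{proof}

Since $\sigma$ has finite order, we can choose homogeneous coordinates on $T_X$ in which it is antilinear.

\subsection{The hyperk\"ahler metrics}

\subsubsection{Real sections}\label{sec:sections}
Gluing two copies of $\C\times\fX$ by $(\zeta,x)\sim(\zeta^{-1},\zeta^{-1}\cdot x)$ gives a fibration $\fX(2)\to\PP^1$. In the same way $T_X$ gives the vector bundle $T_X(2)$. A function or form of weight $w$ now takes values in $\cO(w)$. A section $m$ is \emph{real} if
\begin{equation}\label{eq:real}
m(\zeta)=\zeta\cdot\sigma\bigl(m(-1/\bar\zeta)\bigr).
\end{equation}
Let $\Gamma$ be the vector space of real sections of $T_X(2)$. Embed $\fX$ in $\C^p$ by homogeneous functions of positive weight. Sections of $\fX(2)$ then lie in a finite-dimensional space $P$ of polynomial maps $\C\to\C^p$.

A (regular) \emph{twistor line} is a real section $m$ with values in $\fX_{reg}$ whose normal bundle $N=m^\ast\ker d\pi$ is isomorphic to $\cO(1)^{\oplus2n}$. Let $\cM\subset P$ be the set of all twistor lines, and put
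\[
F\colon\cM\to\Gamma,\quad F(m)=\pi\circ m,\qquad M_X(s)=F^{-1}(s).
\]
The condition on $N$ holds as soon as
\begin{equation}\label{eq:criterion}
\text{$N$ has $2n$ sections $v_i$ with $v_i(0)=0$ and the $v_i'(0)$ linearly independent.}
\end{equation}
Indeed, the $v_i/\zeta$ are then sections of $N(-1)$. Their products under $\omega^c$ are holomorphic functions on $\PP^1$, hence constant, so they form a frame.

For a twistor line write $N=W\otimes\cO(1)$. In this trivialisation $\omega^c$ is a constant symplectic form on $W$. Since automorphisms of $N$ are constant, the linearisation of the right-hand side of \eqref{eq:real} has the form
\begin{equation}\label{eq:conj}
v\mapsto\bar v,\qquad \bar v(\zeta)=\zeta\,Jv(-1/\bar\zeta),
\end{equation}
for an antilinear map $J\colon W\to W$ with $J^2=-1$. The twistor correspondence \cite[Theorem 3.3]{HKLR}, applied to the part of $\fX_{reg}(2)$ over $s$, states that $M_X(s)$ is pseudo-hyperk\"ahler. Its complexified tangent space at $m$ is $H^0(N)=\{a+b\zeta: a,b\in W\}$, and its metric is $g_s(a+b\zeta,a+b\zeta)=\omega^c(a,b)$. By polarisation,
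\begin{equation}\label{eq:metric}
2g_s(v,w)=\omega^c\bigl(w(\zeta_0),v'(\zeta_0)\bigr)\qquad\text{whenever }v(\zeta_0)=0.
\end{equation}

\begin{lemma}\label{lem:cone}
For $x\in X_{reg}$, the section $m_x(\zeta)=(1+\zeta j)\cdot x$ lies in $M_X(0)$, and $x\mapsto m_x$ pulls $g_0$ back to $\gC$.
\end{lemma}

\begin{proof}
The orbit map $u\mapsto u\cdot x$ has $\HH$--linear differential, so $m_x$ is holomorphic. It is real because $\zeta j(1-\bar\zeta^{-1}j)=1+\zeta j$. Each $u\in\HH^\ast$ acts as a homothety of ratio $|u|$, and $\nabla(q\,r\partial_r)=q$, so $u_\ast q=(uqu^{-1})u_\ast$. Hence $\theta_u(v)=u_\ast(u^{-1}v)$ is an $\HH$--linear isometry $T_xX\to T_{u\cdot x}X$. With $u=1+\zeta j$, the variation of $m_x$ along $v$ is $\hat v=\theta_u(v+\zeta Jv)$. The sections $\hat v+i\,\widehat{Iv}=2\zeta\,\theta_u(Jv)$ satisfy \eqref{eq:criterion}, and $g_0(\hat v,\hat v)=\omega^c(v,Jv)=\gC(v,v)$.
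\end{proof}

\subsubsection{Perturbing twistor lines}\label{sec:deform}

\begin{prop}\label{prop:main}
$\cM$ is a real analytic submanifold of $P$, the map $F$ is a submersion, and the metrics on its fibres form a real analytic family. Moreover, $m\mapsto m(0)$ is a local diffeomorphism from $M_X(s)$ to $\fX_{reg}\cap\pi^{-1}(s(0))$.
\end{prop}

\begin{proof}
On loops $m\colon\{|\zeta|=1\}\to\fX$ consider the involution
\[
(\Phi m)(\zeta)=\zeta\cdot\sigma\bigl(m(-\zeta)\bigr).
\]
Real sections are the same as $\Phi$--fixed loops that extend holomorphically to the unit disc, since \eqref{eq:real} continues such a loop to the rest of $\PP^1$.

Fix $m_0\in M_X(s_0)$, with normal bundle $W\otimes\cO(1)$. Over $\C$, the inclusion $W=N_\zeta\subset\C^p$ is a polynomial matrix whose maximal minors have no common zero. It therefore has a polynomial left inverse $L(\zeta)$. For $|\zeta|\le2$, the functions
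\[
y=L(\zeta)\bigl(x-m_0(\zeta)\bigr)\qquad\text{and}\qquad\pi(x)
\]
are holomorphic coordinates on a ball of fixed radius about $m_0(\zeta)$ in $\fX_{reg}$. So for $s\in\Gamma$ near $s_0$, loops over $s$ near $m_0$ correspond to small $W$--valued functions $y(\zeta)$. We take $y$ in the Banach space $\cL$ of series $\sum_{k\in\mathbb Z}y_k\zeta^k$ with $\sum|y_k|<\infty$, and write $\Phi_s$ for $\Phi$ in these coordinates.

The value $(\Phi_sy)(\zeta)$ is a convergent power series in $\overline{y(-\zeta)}$ and $s-s_0$, with coefficients holomorphic on a fixed annulus around $|\zeta|=1$. Absolutely convergent Fourier series form a Banach algebra, so by Cauchy's estimates $(s,y)\mapsto\Phi_sy$ is real analytic near $(s_0,0)$. By \eqref{eq:conj}, the derivative of $\Phi_{s_0}$ at its fixed point $0$ is
\[
\sum y_k\zeta^k\longmapsto\sum(-1)^k(Jy_k)\,\zeta^{1-k}.
\]
Let $\Pi\colon\cL\to\cL_{\le0}$ be the projection onto the modes $k\le0$, and set
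\[
\Theta_s(y)=(\Pi y,\ \Pi\Phi_sy)\in\cL_{\le0}\times\cL_{\le0}.
\]
The derivative of $\Theta_{s_0}$ at $0$ is an isomorphism: its first component records the $y_k$ with $k\le0$ and its second those with $k\ge1$. Hence $\Theta_s$ has a local inverse, real analytic also in $s$. For a small constant $a\in W$ put
\[
y=\Theta_s^{-1}(a,a).
\]
Replacing $y$ by $\Phi_sy$ swaps the two components of $\Theta_s(y)$, so $\Phi_sy=y$ by injectivity. Since $\Pi y=a$, the loop $y$ extends holomorphically to the disc, with $y(0)=a$. We obtain a real section $m_{s,a}$ over $s$, with values in $\fX_{reg}$. Conversely, any real section near $m_0$ satisfies $\Theta_s(y)=(y(0),y(0))$. Thus the real sections near $m_0$ form a real analytic submanifold of $P$ with coordinates $(s,a)$.

Finally, $m_{s,a}(0)$ is holomorphic in $a$, so the $2n$ sections $\partial m_{s,a}/\partial\bar a_i$ of the normal bundle vanish at $\zeta=0$. For $s=s_0$ we have $y=a+\zeta Ja+O(|a|^2)$. These sections therefore satisfy \eqref{eq:criterion} at $(s_0,0)$, and hence nearby. So $m_{s,a}$ is a twistor line, with a frame of $N(-1)$ that is real analytic in $(s,a)$. The metric is then real analytic as well.
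\end{proof}

The group $\R_+\subset\C^\ast$ commutes with $\sigma$, so it acts on $\cM$, with
\begin{equation}\label{eq:scaling}
F(t\cdot m)=t\cdot F(m),\qquad t^\ast g_{t\cdot s}=t^2g_s.
\end{equation}

\begin{corollary}\label{cor:signature}
The set of $s\in\Gamma$ for which $M_X(s)$ has a component of a given signature is open. If it contains $0$, it is all of $\Gamma$.
\end{corollary}

\begin{proof}
The signature is locally constant on $\cM$ and $F$ is open. The set is invariant under $\R_+$ by \eqref{eq:scaling}, and $t\cdot s\to0$ as $t\to0$.
\end{proof}

With Lemma \ref{lem:cone}, this gives a positive definite component for every $s$. The same scaling gives its asymptotics and completes the proof of Theorem \ref{thm:B}.

\begin{theorem}\label{thm:main}
For every $s\in\Gamma$ there is a component $M_X(s)^+$ of $M_X(s)$ on which $g_s$ is positive definite, with the following property. For each relatively compact open set $U\subset\Sigma$ there are $R>0$ and a real analytic open embedding $\iota_s\colon(R,\infty)\times U\to M_X(s)^+$ such that the blow-downs $t^{-2}t^\ast\iota_s^\ast g_s$ extend real analytically to $1/t=0$, with value $\gC$. If $\delta$ is the least weight of $T_X$, then
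\[
\bigl|\nabla^k(\iota_s^\ast g_s-\gC)\bigr|_{\gC}=O(r^{-\delta-k})\qquad\text{for all }k\ge0.
\]
For $s$ small enough, depending on $U$, one can take $R<1$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cone} and Proposition \ref{prop:main}, $x\mapsto m_x$ is a real analytic open embedding of $X_{reg}$ in $M_X(0)$. Fix a Euclidean metric on $P$. For $x\in\Sigma$ and small $s$, lift the segment $[0,s]$ to the path in $\cM$ that starts at $m_x$ and is orthogonal to the fibres of $F$. Call its endpoint $\iota(x,s)$, and extend $\iota$ by $\iota(t\cdot x,t\cdot s)=t\cdot\iota(x,s)$. Then $\iota$ is real analytic near $X_{reg}\times\{0\}$, with $\iota(x,0)=m_x$ and $F(\iota(x,s))=s$. It is therefore a local diffeomorphism on $\R_+\cdot(U\times\cV)$, for a small ball $\cV$ about $0\in\Gamma$.

It is also injective there if $\cV$ is small. Otherwise there would be distinct points $t_k\cdot(x_k,s_k)$ and $(x_k',s_k')$ with the same image, where $s_k,s_k'\to0$ and $x_k\to x$, $x_k'\to x'$ in $\overline U$. The weights on $P$ are positive and $m_x,m_{x'}\ne0$, so a subsequence of $t_k$ converges to some $t>0$ with $t\cdot x=x'$. Then $t=1$ and $x=x'$, contradicting local injectivity at $(x,0)$.

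Put $\iota_s=\iota(\cdot,s)$, and choose $R$ with $R^{-1}\cdot s\in\cV$. The metrics $h_s=\iota_s^\ast g_s$ form a real analytic family, with $h_0=\gC$ and, by \eqref{eq:scaling},
\[
t^{-2}\,t^\ast h_s=h_{t^{-1}\cdot s}.
\]
After shrinking $\cV$, they are therefore positive definite. The statements on convergence follow because $t^{-1}\cdot s$ is a polynomial in $1/t$ vanishing to order at least $\delta$. As $\Sigma$ is connected, any two sets $U$ lie in a connected one, so the component containing the image of $\iota_s$ does not depend on $U$.
\end{proof}

\section{The example of regular adjoint orbits}

We now prove Theorem \ref{thm:A}. The centre of $\fg$ contributes only a translation, so we take $\fg$ semisimple. Let $\sigma$ be the conjugation of $\fg^\C$ fixing $\fg$, and put $\xi^\ast=-\sigma(\xi)$. Let $\langle\cdot,\cdot\rangle$ be a positive multiple of the Killing form, so that $(\xi,\eta)=\langle\xi,\eta^\ast\rangle$ is a Hermitian inner product.

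Let $\pi\colon\fg^\C\to\C^\ell$ be given by a basis of invariant polynomials, and let $t\cdot\xi=t^2\xi$. By Kostant \cite{Ko}, $\pi$ is a submersion exactly at the regular elements $\xi$, and there $\ker d_\xi\pi=[\xi,\fg^\C]$. This space carries the Kirillov--Kostant--Souriau form
\[
\omega^c_\xi([\xi,\rho],w)=\langle\rho,w\rangle.
\]
The opposite sign convention would replace $g_s$ by $-g_s$, which does not affect the theorem. The manifold $M(s)$ is the space of twistor lines of \S\ref{sec:sections} for these data. Real sections form the vector space
\[
V=\{A(\zeta)=A_0+A_1\zeta+A_2\zeta^2:\ A_1=A_1^\ast,\ A_2=-A_0^\ast\}\simeq\fg\otimes\R^3,
\]
and conjugation of sections is $\bar v(\zeta)=-\zeta^2v(-1/\bar\zeta)^\ast$. The map $F(A)=\pi\circ A$ is defined and polynomial on all of $V$.

The set $\cM$ is Zariski open in $V$. Indeed, regularity at every $\zeta\in\PP^1$ is a Zariski open condition because $\PP^1$ is complete. When it holds, $N\simeq N^\ast(2)$ has degree $2n$. It is then a sum of copies of $\cO(1)$ exactly when $H^0(N(-2))=0$, that is, when the linear map $\xi\mapsto d_{A(\cdot)}\pi(\xi)$ is injective on $\fg^\C$. This is the criterion of \cite{SC}.

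\begin{remark*}
Corollary \ref{cor:signature} does not use a cone metric, so it applies here. It can also be seen without Proposition \ref{prop:main}. The differential of $F\colon V\to\Gamma$ is onto at a twistor line because $H^1(N)=0$. The metric is continuous on $\cM$ because $H^0(N(-1))$ is the kernel, of constant dimension, of a linear map depending continuously on $A$. Thus the proof of Theorem \ref{thm:A} is entirely finite-dimensional.
\end{remark*}

\subsection{Definite components}

\begin{theorem}\label{thm:definite}
Every $M(s)$ has a positive definite component and a negative definite one.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:signature} it suffices to treat $s=0$. Take Chevalley generators $e_i,h_i,e_i^\ast$, let $h=\sum c_ih_i$ be the sum of the positive coroots, and put $e=\sum\sqrt{c_i}\,e_i$ and $f=e^\ast$. Then $(e,h,f)$ is a principal $\mathfrak{sl}(2)$--triple, and
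\[
A(\zeta)=\exp(\zeta\ad f)\,e=e-h\zeta-f\zeta^2
\]
is a real section which is regular nilpotent at every point of $\PP^1$.

Decompose $\fg^\C$ orthogonally into irreducible $\mathfrak{sl}(2)$--modules. Identify each of them with the binary forms of some degree $l$, so that $\ad e=x\partial_y$ and $\ad f=y\partial_x$. The weight vectors $u_k=x^{l-k}y^k$ are mutually orthogonal. In this module $[e,\fg^\C]$ consists of the multiples of $x$, so $N_\zeta=[A(\zeta),\fg^\C]$ consists of the multiples of $x+\zeta y$. Hence
\[
v_k=\zeta(u_{k-1}+\zeta u_k),\qquad1\le k\le l,
\]
are sections of $N$. Taken over all the modules they satisfy \eqref{eq:criterion}, so $A\in M(0)$.

We have $v_k'(0)=[e,u_k]/k$ and $\bar v_k(0)=-u_k^\ast$. By \eqref{eq:metric},
\[
2g_0(v_k,\bar v_{k'})=\tfrac1k\,(u_k,u_{k'}),
\]
and the same formula holds for vectors from different modules. So $g_0(v,\bar v)>0$ for every non-zero section $v$ vanishing at $0$. Any real tangent vector has the form $v+\bar v$ with $v(0)=0$, and its square is $2g_0(v,\bar v)$ because $v$ and $\bar v$ are null. Thus $g_0$ is positive definite at $A$. At $-A$ the bundle $N$ is the same and $\omega^c$ changes sign, so $g_0$ is negative definite there.
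\end{proof}

In particular the Zariski open set $\cM$ is non-empty, hence dense in $V$.

\subsection{Indefinite components}

\begin{theorem}\label{thm:indefinite}
For $\fg=\mathfrak{su}(3)$, the set $\Gamma'$ of $s$ for which $M(s)$ has an indefinite component is open and dense in $\Gamma$.
\end{theorem}

We take $\langle\xi,\eta\rangle=\tr\xi\eta$ and $\pi(\xi)=(\frac12\tr\xi^2,\frac13\tr\xi^3)$, and write $E_{ab}$ for the matrix units. The proof uses the following element $B$ of $V$:
\[
B(\zeta)=\begin{pmatrix}0&1&\zeta\\-\zeta^2&0&0\\\zeta&0&0\end{pmatrix},
\qquad
B(\zeta)^2=\begin{pmatrix}0&0&0\\0&-\zeta^2&-\zeta^3\\0&\zeta&\zeta^2\end{pmatrix},
\qquad B(\zeta)^3=0.
\]

\begin{lemma}\label{lem:near}
There is an open neighbourhood $\Omega$ of $B$ in $V$ such that the metric is indefinite at every point of $\Omega\cap\cM$.
\end{lemma}

\begin{proof}
Let $A\in M(s)$. For any $3\times3$ matrix $\rho$, the polynomial $Y_\rho=[A(\zeta),\rho]$ is a section of $N$, and $\overline{Y_\rho}=-Y_{\rho^\ast}$. If $\rho$ commutes with $A(\zeta_0)$, then \eqref{eq:metric} gives
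\[
2g_s(Y_\rho,\overline{Y_\eta})=\bigl([\rho,A'(\zeta_0)],\eta\bigr)\qquad\text{for all }\eta.
\]
Apply this first to $\rho=A(0)$. Then apply it to $\rho=A(\zeta_0)^2$ and take the coefficient of $\zeta_0$. We get $2g_s(Y_{\rho_i},\overline{Y_\eta})=(\kappa_i,\eta)$ for $i=1,2$, where
\[
\rho_1=A_0,\quad\kappa_1=[A_0,A_1],\qquad
\rho_2=A_0A_1+A_1A_0,\quad\kappa_2=[\rho_2,A_1]+2[A_0^2,A_2].
\]
So for $Y=Y_{\rho_1\pm\rho_2}$,
\[
2g_s(Y,\overline Y)=(\kappa_1\pm\kappa_2,\ \rho_1\pm\rho_2).
\]
The right-hand side is a continuous function on all of $V$. At $B$ we have $\rho_1=E_{12}$, $\rho_2=E_{32}$, $\kappa_1=-E_{32}$ and $\kappa_2=-E_{12}$, so its value there is $\mp2$. Hence $g_s(Y,\overline Y)$ takes both signs at every twistor line near $B$.
\end{proof}

\begin{lemma}\label{lem:onto}
$F(\Omega)$ contains a neighbourhood of $0\in\Gamma$.
\end{lemma}

\begin{proof}
Consider $A=B+C+\alpha-\alpha^\ast\zeta^2\in V$, where $\alpha$ is a traceless diagonal matrix and
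\[
C(\zeta)=\begin{pmatrix}
0&\bar c_1\zeta&c_2\zeta\\
c_1\zeta&-c_5\zeta&c_3+c_4\zeta\\
c_2\zeta&\bar c_4\zeta-\bar c_3\zeta^2&c_5\zeta
\end{pmatrix},
\qquad c_1,c_3,c_4\in\C,\quad c_2,c_5\in\R.
\]
Given a small $s=(s_2,s_3)\in\Gamma$, take the entries of $\alpha$ to be the roots of $z^3-s_2(0)z-s_3(0)$. They tend to $0$ with $s$. Since $A(0)$ is upper triangular with diagonal $\alpha$, we have $\pi(A(0))=s(0)$ for every $C$.

By reality, it remains to match the coefficients of $\zeta,\zeta^2$ in the quartic $s_2$ and of $\zeta,\zeta^2,\zeta^3$ in the sextic $s_3$; in each case the last of these is real. We have $F(B)=0$, and the two components of $d_BF(C)$ are
\begin{align*}
\tr(BC)&=c_1\zeta+2c_2\zeta^2-\bar c_1\zeta^3,\\
\tr(B^2C)&=c_3\zeta+c_4\zeta^2+2c_5\zeta^3-\bar c_4\zeta^4+\bar c_3\zeta^5.
\end{align*}
So the five coefficients have the invertible derivative $c\mapsto(c_1,2c_2,c_3,c_4,2c_5)$. The implicit function theorem, with $\alpha$ as a parameter, gives a small $C$ with $F(A)=s$.
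\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indefinite}]
The set $\Gamma'$ is open by Corollary \ref{cor:signature}, and it contains $F(\Omega\cap\cM)$ by Lemma \ref{lem:near}. Since $\cM$ is dense in $V$, the closure of $\Gamma'$ contains $F(\Omega)$, and hence a neighbourhood of $0$ by Lemma \ref{lem:onto}. By \eqref{eq:scaling} this closure is invariant under $\R_+$, so it is all of $\Gamma$.
\end{proof}

Theorems \ref{thm:definite} and \ref{thm:indefinite} together are Theorem \ref{thm:A}.

\begin{thebibliography}{99}

\bibitem{BF} R. Bielawski and L. Foscolo, \emph{Deformations of hyperk\"ahler cones}, arXiv:2012.14895.

\bibitem{SC} S. D'Amorim Santa-Cruz, \emph{Twistor geometry for hyperk\"ahler metrics on complex adjoint orbits}, Ann. Global Anal. Geom. \textbf{15} (1997), 361--377.

\bibitem{DF} S. Donaldson and R. Friedman, \emph{Connected sums of self-dual manifolds and deformations of singular spaces}, Nonlinearity \textbf{2} (1989), 197--239.

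\bibitem{HHT} L. Heller, S. Heller and M. Traizet, \emph{Loop group methods for the non-abelian Hodge correspondence on a 4-punctured sphere}, arXiv:2205.12106.

\bibitem{Hi} N. J. Hitchin, \emph{Polygons and gravitons}, Math. Proc. Cambridge Philos. Soc. \textbf{85} (1979), 465--476.

\bibitem{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987), 535--589.

\bibitem{Ko} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem{Kot} R. Kotani, \emph{Principal twistor models and asymptotic hyperk\"ahler metrics}, arXiv:2603.03923.

\bibitem{Kr} P. B. Kronheimer, \emph{Instantons and the geometry of the nilpotent variety}, J. Differential Geom. \textbf{32} (1990), 473--490.

\bibitem{LM} C. LeBrun and L. J. Mason, \emph{Nonlinear gravitons, null geodesics, and holomorphic disks}, Duke Math. J. \textbf{136} (2007), 205--273.

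\bibitem{Na} Y. Namikawa, \emph{Poisson deformations of affine symplectic varieties}, Duke Math. J. \textbf{156} (2011), 51--85.

\bibitem{Sw1} A. Swann, \emph{HyperK\"ahler and quaternionic K\"ahler geometry}, Math. Ann. \textbf{289} (1991), 421--450.

\bibitem{Sw2} A. Swann, \emph{Homogeneous twistor spaces and nilpotent orbits}, Math. Ann. \textbf{313} (1999), 161--188.

\end{thebibliography}

\end{document}
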